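\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\sF}{\mathscr F}
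\newcommand{\sG}{\mathscr G}
\newcommand{\power}{\mathcal P}
\newcommand{\tup}[1]{\langle#1\rangle}

\title{A Morris model in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E35}
\keywords{axiom of choice, symmetric extensions, Morris model, countable unions of finite sets}

\begin{document}
\begin{abstract}
By a theorem of Morris, it is consistent with $\ZF$ that every $\omega_\alpha$ is the image of the power set of some countable union of countable sets. We give a short proof which uses a product of Cohen forcings and one homogeneity argument, and does not iterate symmetric extensions. The sets we obtain are even countable unions of finite sets. The same argument gives Karagila's version of the theorem for unions of $\kappa$ sets of size $\kappa$, in which $\DC_{<\kappa}$ holds and, assuming $\GCH$, cofinalities are preserved.
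\end{abstract}
\maketitle

\section{Introduction}
Morris showed in his 1970 thesis \cite{Morris} that $\ZF$ puts no bound on the power sets of countable unions of countable sets: consistently, for each $\alpha$ one of these power sets maps onto $\omega_\alpha$ (see also Problem~14 in Chapter~5 of \cite{Jech:AC}). In a model of this statement the axiom of choice cannot be restored by any extension with the same ordinals. This is also the source of the difficulty. There is no ambient model of $\ZFC$ to work in, so Power Set and Replacement need a separate argument.

A modern proof was given by Karagila \cite{Karagila:Morris}. For each $\alpha$, one symmetric extension adds a countable union of countable sets, and a second one, defined over the first, adds many subsets to it. These pairs are assembled by the theory of symmetric iterations and its preservation theorems \cite{Karagila:Iterating}. A further preservation theorem gives a version with $\DC_{<\kappa}$. In \cite{Karagila:Failures} Karagila corrects a gap in that proof and replaces $\omega_\alpha$ by $V_\alpha$, again by a symmetric iteration. Ryan-Smith, Schilhan and Wei \cite{RSW} treat the two-step construction as an instance of their notion of upwards homogeneity.

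We add the set and its subsets simultaneously. Take countably many Cohen generic branches through the binary tree, and label each of them by a Cohen generic function from $\lambda$ to $\lambda$. Represent a node of the tree by the set of labels of the branches through it, and let $A$ be the set of these representatives. Then $A$ is the union of its finite levels. A label is determined by the members of $A$ which contain it, and every ordinal below $\lambda$ is the first value of some label. So $\power(A)$ maps onto $\lambda$.

We do this for a proper class of $\lambda$ side by side, and use as symmetries the permutations of the branches and the automorphisms of the trees. Finitely many distinct branches eventually lie in disjoint cones, where they can be moved independently. It follows that the part of the forcing at $\lambda$ and above affects a subset of an earlier set only through finitely many labels. These are added by a $\lambda$-closed forcing, and the axioms of $\ZF$ follow quickly. Apart from elementary forcing, the proof of Morris' theorem uses only the fact that a set-sized symmetric extension satisfies $\ZF$.

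\subsection{In this paper}
Section~\ref{sec:prelim} lists the textbook facts we need. Section~\ref{sec:construction} contains the construction and the homogeneity argument, and Section~\ref{sec:morris} derives Morris' theorem, with finite sets in place of countable ones. We work with an arbitrary regular $\kappa$ in place of $\omega$ from the start, as the proofs are identical. To obtain the $\kappa$-Morris model of \cite{Karagila:Morris} it then remains only to check Dependent Choice and cofinalities, which we do in Section~\ref{sec:dc}. In Section~\ref{sec:small} we observe that the finite sets cannot be taken of bounded size.

\section{Preliminaries}\label{sec:prelim}
The ground model $V$ satisfies $\ZFC$. As is customary, we speak as though it were countable and transitive, and relative consistency follows in the usual way. We write $q\leq p$ when $q$ is stronger than $p$. For a set of names $Y$ we let $Y^\bullet=\{\tup{1,\dot y}\mid\dot y\in Y\}$, and we use the same notation for canonical names of sequences. A name $\dot y$ \emph{appears in} $\dot x$ if $\tup{p,\dot y}\in\dot x$ for some $p$.

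A forcing is \emph{$\lambda$-closed} if descending sequences of length less than $\lambda$ have lower bounds. Such a forcing adds no sequences of length less than $\lambda$ of elements of $V$. The next fact is needed only for cofinalities.

\begin{lemma}[Easton; {\cite[Lemma~15.19]{Jech:ST}}]\label{lem:easton}
If $\QQ_0$ is $\nu^+$-c.c.\ and $\QQ_1$ is $\nu^+$-closed, then every function from $\nu$ to $V$ in an extension by $\QQ_0\times\QQ_1$ lies in the extension by $\QQ_0$.
\end{lemma}

\subsection{Symmetric extensions}
An automorphism $\pi$ of a forcing $\PP$ acts on names by $\pi\dot x=\{\tup{\pi p,\pi\dot y}\mid\tup{p,\dot y}\in\dot x\}$, and $p\forces\varphi(\dot x)$ is equivalent to $\pi p\forces\varphi(\pi\dot x)$. A \emph{symmetric system} $\tup{\PP,\sG,\sF}$ consists of a set forcing, a group of its automorphisms, and a filter of subgroups of $\sG$ closed under conjugation. A name is \emph{hereditarily symmetric} if its stabilizer is in $\sF$ and all names appearing in it are hereditarily symmetric. The class of these names is closed under $\sG$.

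\begin{theorem}[{\cite[Lemma~15.51]{Jech:ST}}]\label{thm:symmetric}
If $G\subseteq\PP$ is $V$-generic, then the interpretations of the hereditarily symmetric names form a transitive model of $\ZF$ between $V$ and $V[G]$.
\end{theorem}

\section{The construction}\label{sec:construction}
Fix an infinite regular cardinal $\kappa$, and call a set \emph{small} if it has size less than $\kappa$. For Morris' theorem take $\kappa=\omega$ and read ``finite'' for ``small''. Let $T$ be the tree $2^{<\kappa}$ of $V$, and let $T_\xi$ be its $\xi$th level.

\subsection{The forcing and its symmetries}
We refer to $\{\alpha\}\times\kappa$ as \emph{row $\alpha$}. Each row is assigned a regular cardinal $\lambda_\alpha$, specified below.

\begin{definition}
A condition in $\PP$ is a function $p$ on a small subset of $\Ord\times\kappa$ which assigns to each $e=\tup{\alpha,i}$ in its domain a \emph{node} $s^p_e\in T$ and a \emph{label} $u^p_e\in\lambda_\alpha^{<\lambda_\alpha}$. We let $q\leq p$ if $\dom p\subseteq\dom q$, and $s^p_e\subseteq s^q_e$ and $u^p_e\subseteq u^q_e$ for all $e\in\dom p$.
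\end{definition}

Write $p\restriction\alpha$ for the restriction of $p$ to $\alpha\times\kappa$, and let $\PP_\alpha=\{p\restriction\alpha\mid p\in\PP\}$. This set depends only on the $\lambda_\beta$ for $\beta<\alpha$, so we may define recursively
\[\lambda_\alpha=(|\PP_\alpha|+\kappa)^+.\]
These cardinals are strictly increasing, and so $\lambda_\alpha\geq\omega_\alpha$.

Let $\sG$ consist of the sequences $\pi=\tup{\sigma_\alpha,\tau_\alpha\mid\alpha\in\Ord}$, trivial from some point on, in which $\sigma_\alpha$ is a permutation of $\kappa$ and $\tau_\alpha$ is an automorphism of the tree $T$. The action on $\PP$ is given by
\[p(\alpha,i)=\tup{s,u}\iff(\pi p)(\alpha,\sigma_\alpha i)=\tup{\tau_\alpha s,u}.\]
Thus all the nodes in a row are moved by the same automorphism. For a small $E\subseteq\Ord\times\kappa$ let
\[\fix(E)=\{\pi\in\sG\mid\text{for all }\tup{\alpha,i}\in E,\ \sigma_\alpha i=i\text{ and }\tau_\alpha\text{ fixes }T_i\text{ pointwise}\}.\]
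We call $E$ a \emph{support} of a name if every member of $\fix(E)$ fixes that name.

Let $\sG_\alpha$ be the group of those $\pi$ which are trivial from row $\alpha$ on, and let $\sF_\alpha$ be the filter generated by the groups $\sG_\alpha\cap\fix(E)$. It is closed under conjugation, since $\pi\fix(E)\pi^{-1}$ contains $\fix(E\cup\{\tup{\beta,\sigma_\beta i}\mid\tup{\beta,i}\in E\})$. Let $\HS_\alpha$ be the class of hereditarily symmetric names of $\tup{\PP_\alpha,\sG_\alpha,\sF_\alpha}$. The action of $\pi\in\sG$ on $\PP_\alpha$-names depends only on its first $\alpha$ rows. Hence the classes $\HS_\alpha$ increase with $\alpha$ and are closed under $\sG$, and each name in $\HS_\alpha$ has a support contained in $\alpha\times\kappa$. For the same reason, every subset of $\HS=\bigcup_\alpha\HS_\alpha$ is contained in a $\sG$-invariant \emph{set} of names from $\HS$.

Let $G\subseteq\PP$ be a filter meeting all dense classes definable over $V$ with parameters. Then $G_\alpha=G\cap\PP_\alpha$ is $V$-generic for $\PP_\alpha$. Our model is
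\[N=\bigcup_{\alpha\in\Ord}N_\alpha,\qquad\text{where }N_\alpha=\{\dot x^G\mid\dot x\in\HS_\alpha\}.\]
By Theorem~\ref{thm:symmetric}, this is an increasing union of transitive models of $\ZF$ which contain $V$ and have the same ordinals. Removing the dot from a name denotes its interpretation.

From now on $\forces$ is the forcing relation for $N$, defined as follows. A condition $p$ forces an atomic statement about names in $\HS_\alpha$ if $p\restriction\alpha$ forces it in $\PP_\alpha$. The choice of $\alpha$ is immaterial, as $\PP_\alpha$ is a factor of every later $\PP_\beta$. Negation and conjunction have their usual clauses, and $p\forces\exists x\,\varphi(x)$ if the conditions forcing $\varphi(\dot x)$ for some $\dot x\in\HS$ are dense below $p$. For each formula this relation is definable in $V$. Starting from the atomic case, which is set forcing, the usual induction on formulas gives:
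\begin{itemize}
\item (Truth) $N\models\varphi(x)$ if and only if some $p\in G$ forces $\varphi(\dot x)$.
\item (Symmetry) For $\pi\in\sG$, $p\forces\varphi(\dot x)$ if and only if $\pi p\forces\varphi(\pi\dot x)$.
\end{itemize}
This induction does not require $N$ to satisfy any axioms.

\subsection{Local version}
We first look at what a single row adds.

\begin{proposition}\label{prop:local}
There is a sequence $\tup{A_{\alpha,\xi}\mid\xi<\kappa}\in N_{\alpha+1}$ of pairwise disjoint sets, with union $A_\alpha$, such that in every transitive model of $\ZF$ containing $N_{\alpha+1}$ we have $|A_{\alpha,\xi}|=|T_\xi|$ for all $\xi<\kappa$, and $\power(A_\alpha)$ maps onto $\lambda_\alpha$.
\end{proposition}
\begin{proof}
For $i,\xi<\kappa$ and $t\in T$ define the following names, where $p$ ranges over $\PP_{\alpha+1}$:
\begin{enumerate}
\item $\dot g_i=\{\tup{p,\check w}\mid\tup{\alpha,i}\in\dom p,\ w\in u^p_{\alpha,i}\}$,
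\item $\dot B_t=\{\tup{p,\dot g_j}\mid\tup{\alpha,j}\in\dom p,\ t\subseteq s^p_{\alpha,j}\}$,
\item $\dot A_{\alpha,\xi}=\{\dot B_t\mid t\in T_\xi\}^\bullet$.
\end{enumerate}
Then $\pi\dot g_i=\dot g_{\sigma_\alpha i}$ and $\pi\dot B_t=\dot B_{\tau_\alpha t}$. So $\{\tup{\alpha,\xi}\}$ is a support of $\dot g_\xi$, of each $\dot B_t$ with $t\in T_\xi$, and of the enumeration $\tup{\dot B_t\mid t\in T_\xi}^\bullet$. The names $\dot X=\{\dot g_i\mid i<\kappa\}^\bullet$, $\dot A_{\alpha,\xi}$ and $\tup{\dot A_{\alpha,\xi}\mid\xi<\kappa}^\bullet$ have empty support. All these names are therefore in $\HS_{\alpha+1}$.

Let $c_i$ be the union of the nodes which conditions in $G$ assign to $\tup{\alpha,i}$. By genericity the $c_i\colon\kappa\to2$ are pairwise distinct, and so are the $g_i\colon\lambda_\alpha\to\lambda_\alpha$. Thus $g_i\in B_t$ if and only if $t\subseteq c_i$, and
\[g\mapsto\{B\in A_\alpha\mid g\in B\}\]
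is an injection from $X$ into $\power(A_\alpha)$. Every condition leaves part of row $\alpha$ unused, so for all $t\in T$ and $\gamma<\lambda_\alpha$ there is $i$ with $t\subseteq c_i$ and $g_i(0)=\gamma$. Hence the $B_t$ are pairwise distinct, and $g\mapsto g(0)$ maps $X$ onto $\lambda_\alpha$.
\end{proof}

\subsection{The homogeneity argument}
Let $E\subseteq\Ord\times\kappa$ be small. A condition $r$ \emph{separates} $E$ if $\dom r=E$ and there is $\xi<\kappa$ such that $E\subseteq\Ord\times\xi$ and the nodes $s^r_e$, for $e\in E$, are pairwise distinct members of $T_\xi$. There is always such an $r$ in $G$. Indeed, any condition has an extension whose restriction to $E$ separates $E$: add $E$ to the domain, extend the nodes on $E$ to a large enough common length, and append to them distinct strings of length $|E|$.

Let $\LL_E$ be the full product $\prod_{\tup{\beta,i}\in E}\lambda_\beta^{<\lambda_\beta}$. When $E\subseteq\dom p$, let $u^p_E=\tup{u^p_e\mid e\in E}\in\LL_E$. Since labels can be extended freely,
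\[H_E=\{u^p_E\mid p\in G,\ E\subseteq\dom p\}\]
is a $V$-generic filter on $\LL_E$. The next lemma says that, from row $\alpha$ on, these labels and one separating condition are all we need to know about $G$. The parameter $\dot z$ may stand for a finite list of names.

\begin{lemma}\label{lem:main}
Let $\alpha$ be an ordinal, let $\dot z\in\HS$ have support $F$, and let $r\in G$ separate $E=F\setminus(\alpha\times\kappa)$. For every formula $\varphi$ and every $\dot x\in\HS_\alpha$, we have $N\models\varphi(x,z)$ if and only if there is $p\leq r$ such that
\[p\restriction\alpha\in G,\qquad u^p_E\in H_E,\qquad p\forces\varphi(\dot x,\dot z).\]
\end{lemma}
\begin{proof}
If $N\models\varphi(x,z)$, there is such a $p$ in $G$. Conversely, suppose that $p$ is as stated but some $q\in G$ forces $\lnot\varphi(\dot x,\dot z)$. We may assume $q\leq r$. It suffices to find $\pi\in\fix(E)$, trivial on the rows below $\alpha$, such that $\pi p$ is compatible with $q$. For such a $\pi$ fixes $\dot x$ and belongs to $\fix(F)$, so $\pi p\forces\varphi(\dot x,\dot z)$, which is a contradiction.

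Let $\beta\geq\alpha$ be a row meeting $\dom p$; on all other rows $\pi$ is trivial. As the domains are small, we can choose $\sigma_\beta$ to fix the points of $E$ in this row and to move the other points of $\dom p$ in this row outside $\dom q$.

Let $T_\xi$ be the level containing the nodes of $r$. For each $e\in E$ in row $\beta$, let $d_e$ be the set of positions at which $s^p_e$ and $s^q_e$ are both defined and differ. Both nodes extend $s^r_e$, so $d_e\cap\xi=\varnothing$. On the nodes extending $s^r_e$, let $\tau_\beta$ flip the bits whose positions are in $d_e$. Outside these cones let $\tau_\beta$ be the identity. The cones are disjoint, so $\tau_\beta$ is an automorphism of $T$, and it fixes all levels up to $\xi$ pointwise. Thus $\pi\in\fix(E)$.

Below row $\alpha$ the conditions $\pi p$ and $q$ are compatible, since both restrictions are in $G$. In the other rows their domains meet only in $E$. At each point of $E$ their nodes are comparable by the choice of $\tau_\beta$, and their labels are comparable because $u^p_E,u^q_E\in H_E$. So $\pi p$ is compatible with $q$.
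\end{proof}

\section{Morris' theorem}\label{sec:morris}
\begin{theorem}\label{thm:zf}
$N$ is a model of $\ZF$.
\end{theorem}
\begin{proof}
Extensionality, Foundation, Pairing, Union and Infinity hold in any increasing union of transitive models of $\ZF$.

\smallskip
\emph{Separation and Power Set.} Given $\dot a\in\HS$, let $D\subseteq\HS$ be a $\sG$-invariant set containing the names which appear in $\dot a$. Choose $\alpha$ with $\dot a\in\HS_\alpha$, $D\subseteq\HS_\alpha$ and $|D|<\lambda_\alpha$. We show that every subset of $a$ definable over $N$ with parameters belongs to $N_\alpha$. This proves Separation, and also that the power set of $a$ in $N_\alpha$ is its power set in $N$.

Suppose that $\varphi(x,z)$ defines a subset of $a$ in $N$. Take $F$, $E$ and $r$ as in Lemma~\ref{lem:main}, and let
\[\dot b=\{\tup{p\restriction\alpha,\dot x}\mid\dot x\in D,\ p\leq r,\ u^p_E\in H_E,\ p\forces\varphi(\dot x,\dot z)\}.\]
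The triples $\tup{p\restriction\alpha,\dot x,u^p_E}$ with $\dot x\in D$, $p\leq r$ and $p\forces\varphi(\dot x,\dot z)$ form a set in $V$, so $\dot b$ is a subset of $\PP_\alpha\times D$ lying in $V[H_E]$. But $\LL_E$ is $\lambda_\alpha$-closed and $|\PP_\alpha\times D|<\lambda_\alpha$. Therefore $\dot b\in V$, and it is a $\PP_\alpha$-name.

Every $\pi\in\sG_\alpha\cap\fix(F)$ fixes $\dot z$, $r$ and the set $D$, commutes with restriction to $\alpha$, and does not change labels on $E$. By Symmetry it fixes $\dot b$. Hence $\dot b\in\HS_\alpha$, and by Lemma~\ref{lem:main} its interpretation is the set defined by $\varphi$.

\smallskip
\emph{Collection.} Suppose that $N\models\forall x\in a\,\exists y\,\varphi(x,y,z)$, and choose $\alpha$ with $\dot a,\dot z\in\HS_\alpha$. Consider the pairs $\tup{p_0,\dot x}$ where $p_0\in\PP_\alpha$ and $\dot x$ appears in $\dot a$. Call $\dot y\in\HS$ a \emph{witness} for such a pair if some $p$ with $p\restriction\alpha=p_0$ forces $\varphi(\dot x,\dot y,\dot z)$. By Collection in $V$, some set $Y\subseteq\HS$ contains a witness for each pair which has one. We may take $Y$ to be $\sG$-invariant, so that $Y^\bullet$ is in $\HS$ and has empty support.

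Let $x\in a$, with $\dot x$ appearing in $\dot a$. By Truth, $\tup{q\restriction\alpha,\dot x}$ has a witness for some $q\in G$, and then it has one in $Y$. So some $p$ with $p\restriction\alpha\in G$ forces $\exists y\in Y^\bullet\,\varphi(\dot x,y,\dot z)$. The parameters $Y^\bullet$ and $\dot z$ have a support contained in $\alpha\times\kappa$. By Lemma~\ref{lem:main} with $E=r=\varnothing$, this statement holds in $N$. This proves Collection, and with it Replacement.
\end{proof}

\begin{theorem}[Morris' theorem, with finite sets]\label{thm:morris}
The ground model has an extension with the same ordinals which satisfies $\ZF$ and the following statement: for every $\alpha$ there is a countable union of finite sets $A_\alpha$ such that $\power(A_\alpha)$ maps onto $\omega_\alpha$.
\end{theorem}
\begin{proof}
Take $\kappa=\omega$ in Theorem~\ref{thm:zf} and Proposition~\ref{prop:local}. Then $A_{\alpha,n}$ has $2^n$ elements, and $\lambda_\alpha\geq\omega_\alpha$.
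\end{proof}

Morris' argument that choice cannot be restored now applies to a much weaker principle.

\begin{corollary}\label{cor:outer}
Let $\kappa=\omega$, and let $W\supseteq N$ be a transitive model of $\ZF$ with the same ordinals. Then in $W$ some countable union of finite sets is uncountable. In particular, $W$ has a set which cannot be linearly ordered, and $W\not\models\ZFC$.
\end{corollary}
\begin{proof}
If every $A_\alpha$ were countable in $W$, then there $\power(\omega)$ would map onto every $\lambda_\alpha$. Every ordinal would then inject into $\power(\power(\omega))$, contrary to Hartogs' theorem. Finally, a linearly ordered countable union of finite sets is countable.
\end{proof}

\subsection{The earlier proofs}
Several ingredients above are borrowed. Obtaining the subsets of $A_\alpha$ from branches, and moving branches independently once they have become disjoint, are ideas from \cite[\S3.2]{Karagila:Morris}. So is the plan of placing one copy of the construction at each of a class of regular cardinals. Lemma~\ref{lem:main} plays the role of upwards homogeneity in \cite{RSW}. Reducing a symmetric name to a finite product of highly closed forcings is folklore, recorded in \cite[\S3.1]{Karagila:Failures}. Representing indistinguishable objects by sets of generics goes back to Cohen (see \cite[Chapter~5]{Jech:AC}), and Monro \cite{Monro} used sets of Cohen generics to map Dedekind-finite sets onto arbitrarily large ordinals.

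The difference is that in \cite{Karagila:Morris} the branches run through a tree of choice functions which exists only after a first symmetric extension, and conditions carry extra functions recording where the branches become disjoint. Here the tree is in $V$, the set $A_\alpha$ is a copy of the tree itself, and branches which have split stay disjoint automatically. This removes the second extension, the extra functions and the translation of names between the two steps. What is left is a product in $V$, for which Theorem~\ref{thm:zf} takes the place of both preservation theorems.

There are two refinements, neither of them proved in \cite{Karagila:Morris}, which we do not claim. Morris' own construction preserves cofinalities without assuming $\GCH$ (see the account in \cite[\S4.1]{Karagila:Morris}), and the one in \cite{Karagila:Failures} gives surjections onto every $V_\alpha$.

\section{Dependent Choice and cofinalities}\label{sec:dc}
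Recall that $\DC_\mu$ is the statement that if $X$ is non-empty and $R\subseteq X^{<\mu}\times X$ has domain $X^{<\mu}$, then there is $f\colon\mu\to X$ with $\tup{f\restriction\xi,f(\xi)}\in R$ for all $\xi<\mu$. It implies choice for families indexed by $\mu$. We write $\DC_{<\kappa}$ when it holds for all infinite $\mu<\kappa$. The following is the $\kappa$-Morris theorem of \cite[\S5]{Karagila:Morris}. The case $\kappa=\omega$ is included.

\begin{theorem}\label{thm:kappa}
Assume $V\models\GCH$ and let $\kappa$ be regular. The model $N$ of $\ZF$ constructed above has the following properties.
\begin{enumerate}
\item In $N$, every $\omega_\alpha$ is the image of the power set of a union of $\kappa$ sets of size $\kappa$.
\item $\DC_{<\kappa}$ holds in $N$.
\item $\DC_\kappa$ fails in every transitive model $W\supseteq N$ of $\ZF$ with the same ordinals.
\item $N$ and $V$ have the same cofinalities.
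\end{enumerate}
\end{theorem}
\begin{proof}
(1) By $\GCH$, $|T_\xi|\leq\kappa$ for $\xi<\kappa$. So by Proposition~\ref{prop:local} the set $A_\alpha\times\kappa=\bigcup_{\xi<\kappa}(A_{\alpha,\xi}\times\kappa)$ is as required.

(2) Given in $V[G_\alpha]$ a sequence of length less than $\kappa$ of elements of $N_\alpha$, choose names in $\HS_\alpha$ for its terms. As $\PP_\alpha$ is $\kappa$-closed, the sequence of names is in $V$. Choosing a support for each name and taking the union, which is small, we see that the given sequence is in $N_\alpha$. Now let $X,R$ be an instance of $\DC_\mu$ in $N$, where $\mu<\kappa$, and take $\alpha$ with $X,R\in N_\alpha$. By what we have just shown, $X,R$ is also an instance in $V[G_\alpha]$. It has a solution in this model of $\ZFC$, and the solution lies in $N_\alpha$.

(3) Using $\DC_\kappa$ in $W$, choose injections $A_{\alpha,\xi}\to\kappa$ for all $\xi<\kappa$. Then $A_\alpha$ injects into $\kappa\times\kappa$. So $\power(\kappa\times\kappa)$ maps onto every $\lambda_\alpha$, which is impossible as in Corollary~\ref{cor:outer}.

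(4) Let $\delta$ be a limit ordinal, let $\nu=\cf^N(\delta)$, and let $f\colon\nu\to\delta$ be a cofinal map in $N$. Since $V\subseteq N$, $\nu$ is regular in $V$ and $\nu\leq\cf^V(\delta)$. Apply Lemma~\ref{lem:main} with $\alpha=0$ to the statements $\check w\in\dot f$ for $w\in\nu\times\delta$. It shows that $f\in V[H_E]$, where $E$ is a support of $\dot f$.

Write $\LL_E=\QQ_0\times\QQ_1$, where $\QQ_0$ collects the factors with $\lambda_\beta\leq\nu$. Then $\QQ_1$ is $\nu^+$-closed. Either $\QQ_0$ is trivial, or $\nu>\kappa$ and by $\GCH$ we have $|\QQ_0|\leq\nu^{|E|}=\nu$. By Lemma~\ref{lem:easton}, $f$ lies in the extension by $\QQ_0$. Its range is therefore covered by a subset of $\delta$ which belongs to $V$ and has size at most $\nu$ there. So $\cf^V(\delta)\leq\nu$.
\end{proof}

\section{How small can the pieces be?}\label{sec:small}
In Theorem~\ref{thm:morris} the $n$th piece of $A_\alpha$ has $2^n$ elements. Some growth is necessary. Let $\aleph^*(X)$ denote the least non-zero ordinal onto which $X$ cannot be mapped.

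\begin{proposition}[$\ZF$]
Let $\theta_1=\aleph^*(\power(\omega))$ and $\theta_{k+1}=\aleph^*(\omega^\omega\times\theta_k)$. If $A$ is a countable union of sets with at most $k$ elements, then $\power(A)$ cannot be mapped onto $\theta_k$.
\end{proposition}
\begin{proof}
For $k=1$ the set $A$ is countable. Assume the claim for $k$, let $A$ be the disjoint union of sets $A_n$ with at most $k+1$ elements, and let $f$ map $\power(A)$ onto an ordinal $\delta$. For $h\colon\omega\to\omega$ let $S_h$ be the set of all $b\subseteq A$ with $|b\cap A_n|=h(n)$ for every $n$.

The members of $S_h$ are determined by their intersections with $A'=\bigcup\{A_n\mid0<h(n)<|A_n|\}$, and any one of them splits $A'$ into countably many sets with at most $k$ elements. By the induction hypothesis $f[S_h]$ has order type less than $\theta_k$. Sending $\tup{h,\gamma}$ to the $\gamma$th element of $f[S_h]$, or to $0$ if there is none, maps $\omega^\omega\times\theta_k$ onto $\delta$. Hence $\delta<\theta_{k+1}$.
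\end{proof}

We have not pursued the common strengthening of Theorem~\ref{thm:morris} and the result of \cite{Karagila:Failures}.

\begin{question}
Can a construction in one step make every non-empty set the image of the power set of a countable union of finite sets?
\end{question}

\end{document}
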